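\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def \t {{\mathfrak t}}
\def \m {{\mathfrak m}}
\def \Z {{\mathbb Z}}
\def \Q {{\mathbb Q}}
\def \R {{\mathbb R}}
\def \C {{\mathbb C}}
\def \Fp {{\mathbb F}_p}
\def \CP {{\mathbb C}{\mathbb P}}
\def \calO {{\mathcal O}}
\def \eps {\epsilon}
\def \half {{\frac12}}
\def \third {{\frac13}}
\def \bx {\bar{x}}
\def \by {\bar{y}}
\def \tP {\widetilde{P}}
\def \tR {\widetilde{R}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Remarks}{Remarks}

\begin{document}

\title[Torus actions on equal symplectic blow-ups of $\CP^n$]
{Circle and torus actions on equal symplectic blow-ups of $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blow up $\CP^n$, $n\geq 3$, along $k$ disjoint symplectic balls of size
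$\eps<\half$, where a line has size one. We show that if a torus of dimension
$r$ acts effectively and symplectically on the result, then
$(k-r)\eps^{n-r}<1$ when $r<n$, and $k\leq n+1$ when $r=n$. With a refinement
for $r=n-2$ and known theorems on ball packings, it follows that some such
blow-up carries such an action exactly when $\CP^{n-r}$ holds $k-r$ disjoint
balls of size $\eps$. This extends a theorem of Karshon and Kessler from
dimension four to all higher dimensions, with no arithmetic condition on $\eps$.
\end{abstract}

\maketitle

\section{Torus actions and equivariant cohomology}
\label{sec:actions}

\subsection*{Conventions}

In this section $(M,\omega)$ is a compact connected symplectic manifold of
dimension $2n$ with a Hamiltonian action of a torus $T$. Cohomology has
rational coefficients unless others are shown. We halve all degrees: a class in
$H^{2m}$ has \emph{degree} $m$.

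Let $S=H^*(BT)$, and let $\m\subset S$ be the ideal generated by the elements
of positive degree. Through the first Chern class we identify $H^2(BT;\Z)$ with
the weight lattice in $\t^*$, so that elements of $S$ are polynomial functions
on $\t$. The image in $H^*(M)$ of a class $\alpha\in H_T^*(M)$ is written
$\bar\alpha$, and $\alpha$ is called a \emph{lift} of $\bar\alpha$.

A \emph{fixed component} is a connected component $F$ of $M^T$. The restriction
$\alpha|_F$ lies in $H^*(F)\otimes S$. Its further restriction to a point of $F$
is the \emph{value} $\alpha(F)\in S$. If $z$ has degree one then
$z|_F=z(F)+\bar z|_F$. If $\alpha(F)\neq0$ then $\alpha|_F$ is not a zero
divisor.

\subsection*{Localization}

The $S$-module $H_T^*(M)$ is free, and its quotient by $\m H^*_T(M)$ is
$H^*(M)$. The restriction map
\begin{equation} \label{restriction}
 H_T^*(M)\longrightarrow \bigoplus_F H^*(F)\otimes S
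\end{equation}
is one to one, and it becomes an isomorphism over the field of fractions of
$S$. See \cite{kirwan,AB}. Integrals are computed by the formula of
Atiyah--Bott and Berline--Vergne \cite{AB,BV},
\begin{equation} \label{ABBV}
 \int_M\alpha=\sum_F\int_F\frac{\alpha|_F}{e_T(\nu_F)},
\end{equation}
where $\nu_F$ is the normal bundle of $F$. The value of the Euler class
$e_T(\nu_F)$ is the product of the \emph{weights} $w_1,\ldots,w_{n-d}$ of
$\nu_F$; here $2d=\dim F$.

\begin{Lemma} \label{minimal polynomial}
Let $z\in H_T^2(M)$. For a fixed component $F$, let $s_F\geq0$ be the largest
integer $s$ such that $(\bar z|_F)^s\neq0$. Then a polynomial $g\in S[X]$
satisfies $g(z)|_F=0$ if and only if it is divisible by $(X-z(F))^{s_F+1}$.
Hence the polynomials that annihilate $z$ are the multiples of
$$ \prod_\lambda (X-\lambda)^{d_\lambda+1},\qquad
   d_\lambda=\max\{s_F \mid z(F)=\lambda\}, $$
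where $\lambda$ runs over the values of $z$ at the fixed components.
\end{Lemma}

\begin{proof}
Expand $g(z(F)+\bar z|_F)$ in powers of $\bar z|_F$. The non-zero powers are
linearly independent over $S$, which gives the first claim. The second follows
because \eqref{restriction} is one to one.
\end{proof}

We call this product the \emph{minimal polynomial} of $z$.

\subsection*{Morse theory}

The class $\frac1{2\pi}[\omega]$ has a lift to $H_T^2(M;\R)$ whose values are
the values of a moment map $\Phi\colon M\to\t^*$ at the fixed components. We use
this to fix the sign of $\Phi$. Suppose that no weight vanishes on $\xi\in\t$.
Then $\Phi^\xi=\langle\Phi,\xi\rangle$ is a Morse--Bott function with critical
set $M^T$. Its index at $F$ is $2m$, where $m$ is the number of weights of
$\nu_F$ with $w_a(\xi)>0$. (To check the sign, apply \eqref{ABBV} to the area
form of a rotating sphere.) By \cite{kirwan}, the Thom class of the negative
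bundle of $F$ extends to a class $\tau\in H_T^*(M)$ of degree $m$ such that
\begin{equation} \label{thom}
 \tau(F)\neq0,\qquad\text{and}\qquad
 \tau|_{F'}=0\ \text{ whenever }\ \Phi^\xi(F')<\Phi^\xi(F).
\end{equation}

\subsection*{Isotropy submanifolds}

The next lemma is a standard application of Smith theory; compare
\cite[Chapter VII]{bredon}. We write $\Z_q\subset S^1$ for the subgroup of
order $q$.

\begin{Lemma} \label{smith}
Let $T=S^1$. Suppose that $H^*(M;\Z)$ is torsion free and is generated, as a
ring, by the first Chern classes of some equivariant line bundles $L_j$. Let
$q$ be a power of a prime $p$, and let $Z$ be a connected component of
$M^{\Z_q}$. Then the classes $c_1(L_j|_Z)$ generate the ring $H^*(Z)$.
\end{Lemma}

\begin{proof}
We first prove the claim with coefficients in $\Fp$, by induction on $q$. It
holds for $q=1$. For $q>1$, let $Z'$ be the component of $M^{\Z_{q/p}}$ that
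contains $Z$. The group $\Z_{q/p}$ acts on the fibres of $L_j|_{Z'}$ by a single
character. After tensoring $L_j$ with a character of $S^1$ we may assume that
this character is trivial. Then $G=\Z_q/\Z_{q/p}$, a group of order $p$, acts on
$Z'$ and on the bundles $L_j|_{Z'}$. By the induction hypothesis and the
Leray--Hirsch theorem, the equivariant Chern classes of these bundles generate
$H_G^*(Z';\Fp)$ as an algebra over $H^*(BG;\Fp)$.

Let $t$ generate $H^2(BG;\Fp)$. By the localization theorem for $G$, the
restriction map
$$ H_G^*(Z';\Fp)\longrightarrow H^*(Z;\Fp)\otimes H^*(BG;\Fp) $$
is onto once $t$ is inverted. It sends the $j$-th generator to $c_1(L_j|_Z)$
plus a multiple of $t$. So the classes $c_1(L_j|_Z)$ generate $H^*(Z;\Fp)$.

In particular, reduction modulo $p$ maps $H^*(Z;\Z)$ onto $H^*(Z;\Fp)$, so
$H^*(Z;\Z)$ has no $p$-torsion. Monomials in the Chern classes that form a basis
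modulo $p$ therefore form a basis over $\Q$.
\end{proof}

\section{Symplectic blow-ups of $\CP^n$}
\label{sec:blowup}

\subsection*{Balls and blow-ups}

We follow the normalizations of \cite{KK}. The \emph{size} of a class
$A\in H_2$ is $\frac1{2\pi}\int_A\omega$, and the ball of size $\eps$ in $\C^n$
is $\{|z|^2/2\leq\eps\}$. We regard $\CP^n$ as the symplectic quotient
$\{|z|^2/2=1\}/S^1$ of $\C^{n+1}$; a line then has size one. An embedding of a
closed ball is always assumed to extend to a neighborhood of the ball.

Take $k$ disjoint symplectically embedded balls of size $\eps$ in $\CP^n$,
$n\geq2$. Deleting their interiors and collapsing the Hopf circles in their
boundaries produces a simply connected symplectic manifold
\cite[Section 7.1]{MS}. We denote any manifold that arises in this way by
$(M_k,\omega_\eps)$ and call it a \emph{$k$-fold blow-up of size $\eps$}. It
contains exceptional divisors $E_1,\ldots,E_k$, each a copy of $\CP^{n-1}$.
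Every symplectic torus action on it is Hamiltonian.

\subsection*{Cohomology}

Let $\bx\in H^2(M_k;\Z)$ be the hyperplane class, let $\by_i$ be \emph{minus}
the Poincar\'e dual of $E_i$, and let $\ell_i$ be the homology class of a line in
$E_i$. Then $\by_i|_{E_i}$ is the hyperplane class of $E_i$, and $\bx$ and the
other $\by_j$ vanish on $E_i$. The group $H^*(M_k;\Z)$ is free, with basis
\begin{equation} \label{basis}
 1,\ \bx,\ \ldots,\ \bx^n,\qquad \by_i^{\,m}\quad
 (1\leq i\leq k,\ 1\leq m\leq n-1).
\end{equation}
We have $\bx\by_i=0$, $\by_i\by_j=0$ for $i\neq j$, $\int\bx^n=1$, and
$\int\by_i^{\,n}=-1$. Moreover,
\begin{equation} \label{classes}
 \tfrac1{2\pi}[\omega_\eps]=\bx+\eps\sum_i\by_i,\qquad
 c_1(TM_k)=(n+1)\bx+(n-1)\sum_i\by_i .
\end{equation}

\begin{Lemma} \label{duality}
Let $Z\subset M_k$ be a compact connected symplectic submanifold of dimension
$2m$. Suppose that $\bx|_Z\neq0$ and that $H^*(Z)$ is generated by the
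restrictions of $\bx,\by_1,\ldots,\by_k$. Then $(\bx|_Z)^m\neq0$.
\end{Lemma}

\begin{proof}
The highest non-zero power of $\bx|_Z$ is annihilated by all the generators. By
Poincar\'e duality it has top degree.
\end{proof}

\subsection*{Packings by equal balls}

For $m\geq1$, let $N_m(\eps)$ be the largest number of disjoint balls of size
$\eps$ that embed symplectically in $\CP^m$, and let $V_m(\eps)$ be the largest
integer that is strictly less than $\eps^{-m}$. Set $N_0(\eps)=V_0(\eps)=1$.
Comparison of volumes gives $N_m(\eps)\leq V_m(\eps)$, with equality for
$m\leq1$. We quote three results about higher $m$.

\begin{itemize}
\item
$\kappa$ balls of size $\eps$ embed disjointly in $\CP^2$ if and only if
$\eps<\eps_\kappa$, where
$$ \begin{array}{c|cccccc}
 \kappa & 1 & 2,3,4 & 5,6 & 7 & 8 & \geq 9\\ \hline
 \eps_\kappa & 1 & 1/2 & 2/5 & 3/8 & 6/17 & 1/\sqrt\kappa
 \end{array} $$
This is due to Gromov, McDuff--Polterovich, and Biran \cite{gromov,MP,biran}.
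\item
If $m\geq3$, $\kappa\geq(17/6)^m$, and $\kappa\eps^m<1$, then $\kappa$ balls of
size $\eps$ embed disjointly in $\CP^m$. This is due to Buse and Hind \cite{BH}.
\item
If $m\geq3$, $\eps<\half$, and $\kappa\eps^m<1$, then $\kappa$ balls of size
$\eps$ embed disjointly in the open ball of size one in $\C^m$, and hence in
$\CP^m$. This is a special case of the main theorem of the recent preprint
\cite{openai}.
\end{itemize}

\begin{Lemma} \label{packing}
$N_m(\eps)=V_m(\eps)$ in each of the following cases.
\begin{enumerate}
\item $\eps\leq\third$.
\item $\third<\eps<\half$ and $m\neq2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\eps\leq\third$, so that $V_m(\eps)\geq3^m-1$. For $m=2$ use the table and
$\third<\frac6{17}$. For $m\geq3$ use \cite{BH} and $3^m-1\geq(17/6)^m$. Case
(2), for $m\geq 3$, follows from \cite{openai}.
\end{proof}

\section{Equivariant blow-ups of $\CP^n$}
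\label{sec:equivariant}

Let a torus act on $\CP^n$. If it preserves each of the embedded balls and acts
on it through a homomorphism to $U(n)$, then it commutes with the Hopf flow on
the boundary, so it also acts on the blow-up. In this section we produce many
such balls. The formula that we use is a version of Opshtein's way of extending
a ball from a hypersurface to a disc bundle \cite[Lemma 2.1]{opshtein}.

\begin{Lemma} \label{construction}
Let $n\geq2$, $1\leq r\leq n$, and $0<\eps<\half$. If $k\leq r+N_{n-r}(\eps)$,
then some $k$-fold blow-up of $\CP^n$ of size $\eps$ carries an effective
symplectic action of $(S^1)^r$.
\end{Lemma}

\begin{proof}
Let $m=n-r$. Write the points of $\CP^n$ as $[z:w]$, with $z\in\C^{m+1}$,
$w\in\C^r$, and $|z|^2+|w|^2=2$. Let $(S^1)^r$ rotate the coordinates of $w$.
This action is effective.

For each $a=1,\ldots,r$, the set $\{|w_a|^2/2\geq1-\eps\}$ is a ball of size
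$\eps$ on which the torus acts unitarily. (Make $w_a$ real and positive, and use
the other entries as coordinates.) Because $\eps<\half$, these $r$ balls are
disjoint, and they lie in $\{|w|^2/2>\half\}$. It remains to find $N_m(\eps)$
further balls in $\{|w|^2/2<\half\}$.

For some $\eps'\in(\eps,\half)$ there are $N_m(\eps)$ symplectic embeddings
$\varphi\colon\Omega\to\CP^m$ with disjoint images, where $\Omega\subset\C^m$ is
the open ball of size $\eps'$. (If $m=0$ then $\Omega$ is a point.) Let $\theta$
denote the one-form $\half\sum(x_j\,dy_j-y_j\,dx_j)$ on any complex coordinate
space. Lift $\varphi$ to a map $\hat\varphi$ into the sphere
$\{|z|^2/2=1\}\subset\C^{m+1}$. The form $\hat\varphi^*\theta-\theta$ is closed,
so it equals $df$ for some function $f$. Replacing $\hat\varphi$ by
$e^{-if}\hat\varphi$, we arrange that $\hat\varphi^*\theta=\theta$.

For $(\zeta,w)$ in the open ball of size $\eps'$ in $\C^m\times\C^r$, put
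$s=|w|^2/2$ and
$$ \psi(\zeta,w)=\Big[\sqrt{1-s}\ \hat\varphi\Big(\frac{\zeta}{\sqrt{1-s}}\Big)
   : w\Big]. $$
This makes sense because $|\zeta|^2/2<\eps'-s\leq\eps'(1-s)$. Multiplying a map
by a real function $\rho$ multiplies the pull-back of $\theta$ by $\rho^2$.
Hence the map inside the brackets pulls $\theta$ back to $\theta$, and $\psi$ is
symplectic. It is equivariant for the rotation of $w$.

The point $\psi(\zeta,w)$ determines $s$ and the point
$\varphi(\zeta/\sqrt{1-s})$ of $\CP^m$. These determine $\varphi$ and $\zeta$,
and then $w$. So the maps $\psi$ are embeddings with disjoint images, and these
images lie in $\{|w|^2/2<\half\}$. We now have $r+N_m(\eps)$ disjoint balls of
size $\eps$ with unitary actions, and we blow up $k$ of them.
\end{proof}

\section{Circle and torus actions on equal symplectic blow-ups of $\CP^n$}
\label{sec:main}

Our main result says that no action does better than those of Lemma
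\ref{construction}.

\begin{Theorem} \label{thm:main}
Let $n\geq3$ and $0<\eps<\half$. Let $(M_k,\omega_\eps)$ be any $k$-fold blow-up
of $\CP^n$ of size $\eps$. Suppose that a torus of dimension $r$, where
$1\leq r\leq n$, acts on it effectively and symplectically.
\begin{enumerate}
\item If $r=n$ then $k\leq n+1$.
\item If $r<n$ then $(k-r)\,\eps^{n-r}<1$.
\item If $r=n-2$ then, moreover, $k-r\leq N_2(\eps)$.
\end{enumerate}
In particular, if $(k-1)\,\eps^{n-1}\geq1$ then $(M_k,\omega_\eps)$ has no
non-trivial symplectic circle action.
\end{Theorem}

\begin{Corollary} \label{cor:main}
Let $n\geq3$, $1\leq r\leq n$, and $0<\eps<\half$. There exists a $k$-fold
blow-up of $\CP^n$ of size $\eps$ with an effective symplectic action of an
$r$-dimensional torus if and only if
$$ k\leq r+N_{n-r}(\eps). $$
\end{Corollary}

\begin{Remarks}
\begin{enumerate}
\item
Nothing is lost by assuming $\eps<\half$. For $k\geq2$ this is forced by
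Gromov's two ball theorem \cite{gromov}, and for $k\leq1$ there are toric
blow-ups of every size less than one.

\item
For $n=2$, the inequalities in parts (1) and (2) read $k\leq3$ and
$(k-1)\eps<1$. Karshon and Kessler \cite{KK} proved them when $1/\eps$ is an
integer. Kessler \cite{kessler} proved the first for all small $\eps$.
Pinsonnault \cite{pinsonnault} showed that every action on a blow-up of $\CP^2$
with sizes at most $\third$ comes from equivariant blow-ups of these sizes, which
gives both inequalities for $\eps\leq\third$. For blow-ups of arbitrary sizes in
dimension four, see \cite{KKP1,KKP2,HK}. We know of no earlier result of this
kind for $n\geq3$.

\item
The four dimensional proofs find invariant exceptional spheres, blow them down,
and appeal to the classification of actions. None of these steps is available
for $n\geq3$. We keep from \cite{KK,pinsonnault} the idea of showing that a
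smallest exceptional class cannot break. We apply it to equivariant
Gromov--Witten invariants (Section \ref{sec:spheres}), and we carry out the
blow-down only in equivariant cohomology (Section \ref{sec:fixed}).

\item
The theorem as stated is false for $n=2$. By a Cremona transformation and the
uniqueness of blow-ups \cite{mcduff}, the four-fold blow-up of $\CP^2$ of size
$\frac25$ is also a blow-up of a plane of size $\frac45$ with sizes
$\frac25,\frac15,\frac15,\frac15$. Take the circle action on this plane that
fixes a point and a line. The first blow-up can be done equivariantly at the
point and the other three on the line. So there is a circle action, although
$(k-1)\eps=\frac65$. In particular, the extension to $\third<\eps<\half$ that is
announced in a remark in the arXiv version of \cite{KK} cannot include circle
actions.

\item
For $n\geq3$ it is not known whether $k$ and $\eps$ determine
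$(M_k,\omega_\eps)$. The theorem applies to every choice of balls, whereas the
existence statement in the corollary is about some choice.

\item
The proof of the theorem does not use the preprint \cite{openai}. The corollary
uses it only when $n-r\geq3$ and $\third<\eps<\half$.
\end{enumerate}
\end{Remarks}

\section{Holomorphic spheres}
\label{sec:spheres}

In this section and the next, $M=(M_k,\omega_\eps)$ is a $k$-fold blow-up of
$\CP^n$ of size $\eps$, with
$$ n\geq3,\qquad k\geq2,\qquad 0<\eps<\tfrac12, $$
and $T$ is a torus of dimension $r$ that acts on $M$ effectively and
symplectically.

\subsection*{Equivariant Gromov--Witten invariants}

These invariants were introduced by Givental \cite{givental}. For an arbitrary
compact Hamiltonian manifold they were constructed by Hirschi, using the global
Kuranishi charts of \cite{HS}. She proved that they satisfy the equivariant
Kontsevich--Manin axioms, that they define an associative quantum product, and
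that they recover the ordinary invariants; see \cite[Section 5]{hirschi}, in
particular Definition 5.15 and Proposition 5.17 of the arXiv version. We state
what we need, all of it in genus zero.

For $z\in H^2_T(M)$ and $A\in H_2(M;\Z)$, write $z\cdot A$ for the pairing of
$\bar z$ with $A$. By the divisor axiom, for each $A\neq0$ there is an
$S$-linear operator $Q_A$ on $H_T^*(M)$ such that the three point invariants
satisfy
$$ \langle z,\alpha,\alpha'\rangle_A=(z\cdot A)\int_M Q_A(\alpha)\,\alpha' $$
for all $z$ of degree one. It is the operator given by the two point invariants.
Call $A$ \emph{active} if $A\neq 0$ and $Q_A\neq0$.

\begin{enumerate}
\item[(Q1)]
Active classes are represented by stable $J$-holomorphic maps, for a fixed
compatible $J$. So they have positive size and, by Gromov compactness, only
finitely many of them have size below a given bound.
\item[(Q2)]
$Q_A$ changes degrees by $1-c_1(TM)\cdot A$, and $Q_A(1)=0$.
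\item[(Q3)]
The operator $\bar Q_A$ that $Q_A$ induces on $H^*(M)$ is the one defined in the
same way by the ordinary Gromov--Witten invariants.
\item[(Q4)]
The operators of quantum multiplication by classes $z$ of degree one,
$$ \alpha\longmapsto z\alpha+\sum_{A\neq0}(z\cdot A)\,Q_A(\alpha)\,q^A, $$
commute with each other. Here the $q^A$ are Novikov variables.
\end{enumerate}

\subsection*{Minimal classes}

Call an active class \emph{minimal} if it is not the sum of two active classes.
By (Q1), every active class is a sum of minimal ones. The way we use (Q4) goes
back to the reconstruction theorem of Kontsevich and Manin \cite{KM}; see
\cite{gathmann} for its use on blow-ups in the non-equivariant setting.

\begin{Lemma} \label{commute}
Let $A$ be minimal, and let $z\in H_T^2(M)$ satisfy $z\cdot A=0$. Then $Q_A$
commutes with multiplication by $z$.
\end{Lemma}

\begin{proof}
Choose $z'\in H^2_T(M)$ with $z'\cdot A\neq0$. By (Q4) for $z$ and $z'$, the
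coefficient of $q^A$ in the commutator vanishes:
$$ (z'\cdot A)[z,Q_A]+(z\cdot A)[Q_A,z']
   +\sum_{B+C=A}(z\cdot B)(z'\cdot C)[Q_B,Q_C]=0 . $$
The second term is zero by assumption, and the sum is zero by minimality.
\end{proof}

The following lemma takes the place of the adjunction inequality.

\begin{Lemma} \label{nef}
Every active class $A$ satisfies $\bx\cdot A\geq0$.
\end{Lemma}

\begin{proof}
We may assume that $A$ is minimal. Let $a_0=\bx\cdot A$ and $a_i=\by_i\cdot A$,
and suppose that $a_0<0$. The size $a_0+\eps\sum_{i\geq1}a_i$ of $A$ is positive
and $\eps<\half$, so $\sum_{i\geq1}a_i\geq2|a_0|+1$. By \eqref{classes},
$$ c_1(TM)\cdot A\ \geq\ -(n+1)|a_0|+(n-1)(2|a_0|+1)
   \ =\ (n-3)|a_0|+n-1\ \geq\ 2 . $$
So, by (Q2), $Q_A$ lowers degrees.

Choose homogeneous lifts of the basis \eqref{basis}, with $1$ lifting $1$. They
form a basis of $H_T^*(M)$ over $S$. Let $t_1,\ldots,t_r$ be a basis of the
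degree one part of $S$, and expand the matrix of $Q_A$ as $\sum_I t^IQ_I$. We
regard the rational matrices $Q_I$ as operators on $H^*(M)$. Let $Q'$ be a
non-zero $Q_I$ for which the monomial $t^I$ has the least possible degree. Then
$Q'$ lowers degrees and $Q'(1)=0$. Taking the coefficient of $t^I$ in the
identity of Lemma \ref{commute}, we see that $Q'$ commutes with the unital
subalgebra $\mathcal B\subset H^*(M)$ that is generated by the degree one
classes vanishing on $A$.

We claim that $H^*(M)=\mathcal B+\mathcal B\,\bx$. Some $a_i$ with $i\geq1$ is
non-zero, say $a_1$. The classes $z_i=\by_i-(a_i/a_0)\bx$ lie in $\mathcal B$,
and for $m\geq1$
$$ z_1^m\,\bx=(-a_1/a_0)^m\,\bx^{m+1},\qquad
   z_i^m=\by_i^{\,m}+(-a_i/a_0)^m\,\bx^m . $$
So $\mathcal B+\mathcal B\,\bx$ contains the basis \eqref{basis}, as claimed.

Because $Q'$ lowers degrees, $Q'(\bx)$ is a rational number $\gamma$. Because
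$k\geq2$, we can form the class $z=a_1\by_2-a_2\by_1$. It is non-zero, it lies in
$\mathcal B$, and $z\bx=0$. Hence $\gamma z=Q'(z\bx)=0$, and $\gamma=0$. Thus
$Q'$ kills both $1$ and $\bx$. By the claim, $Q'=0$, a contradiction.
\end{proof}

\subsection*{Lines in the exceptional divisors}

\begin{Lemma} \label{lines}
The class $\ell_i$ is minimal, and
$\bar Q_{\ell_i}(\alpha)=-\big(\int_{E_i}\alpha\big)\,\by_i$ for all
$\alpha\in H^*(M)$.
\end{Lemma}

\begin{proof}
By (Q3), we may compute $\bar Q_{\ell_i}$ with any compatible almost complex
structure, invariant or not. Choose one that, near $E_i$, is the standard
complex structure of the blow-up of $\C^n$. Consider a stable map in the class
$\ell_i$. Its intersection number with the complex hypersurface $E_i$ is $-1$,
and components that are not contained in $E_i$ contribute non-negatively. So
some non-constant component lies in $E_i$. This component has size at least
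$\eps$, which is the size of $\ell_i$. Hence it is a line, and there is no other
non-constant component.

Along a line in $E_i$ the bundle $TM$ is
$\calO(2)\oplus\calO(1)^{\oplus(n-2)}\oplus\calO(-1)$, so these maps are regular.
There is exactly one line through two distinct points of $E_i$. Therefore the
two point invariant of $\alpha$ and $\alpha'$ is
$\int_{E_i}\alpha\int_{E_i}\alpha'$. This gives the formula and shows that
$\ell_i$ is active.

Suppose that $\ell_i=B+C$ with $B$ and $C$ active. Since $\bx\cdot\ell_i=0$,
Lemma \ref{nef} gives $\bx\cdot B=\bx\cdot C=0$. The sizes of $B$ and $C$ are
then positive integer multiples of $\eps$ whose sum is $\eps$. This is
impossible.
\end{proof}

Since $H^*(M;\Z)$ is concentrated in even dimensions, $\bx$ and the $\by_i$ lift
to $H_T^2(M;\Z)$. So they are first Chern classes of equivariant line bundles
\cite{HY}. Fix an integral lift $x$ of $\bx$. The next lemma is all that we will
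use from this section.

\begin{Lemma} \label{main lemma}
There exist lifts $y_i\in H_T^2(M)$ of the classes $\by_i$, and elements
$\lambda_i\in S$ of degree one, such that
\begin{equation} \label{relations}
 (x-\lambda_i)\,y_i=0\quad\text{for all } i,\qquad
 y_iy_j=0\quad\text{for all } i\neq j .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\hat y_1,\ldots,\hat y_k$ be any lifts of $\by_1,\ldots,\by_k$. Fix $i$ and
write $Q=Q_{\ell_i}$. Since $c_1(TM)\cdot\ell_i=n-1$, the operator $Q$ lowers
degrees by $n-2$. Define
$$ y_i=-Q(\hat y_i^{\,n-1}) . $$
By Lemma \ref{lines}, this is a lift of $\by_i$.

If $\alpha$ has degree at most $n-2$, then $Q(\alpha)$ has degree at most zero
and is determined by its image in $H^*(M)$. By Lemma \ref{lines}, it is zero. By
Lemmas \ref{commute} and \ref{lines}, $Q$ commutes with $x$ and with $\hat y_j$
for $j\neq i$. Since $Q(1)=0$, it kills $x^{n-1}$ and $\hat y_j^{\,n-1}$. It
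follows that $Q$ maps every class of degree $n-1$ to a rational multiple of
$y_i$.

Let $z$ be $x$, or $\hat y_j$ with $j\neq i$. The class $z\hat y_i^{\,n-1}$ maps
to zero in $H^*(M)$. So it equals $\sum_at_a\alpha_a$, where the $t_a\in S$ have
degree one and the $\alpha_a$ have degree $n-1$. Therefore
$$ zy_i=-Q(z\hat y_i^{\,n-1})=-\sum_at_aQ(\alpha_a)\ \in\ S\,y_i . $$
For $z=x$ this is the first relation. Since $y_j-\hat y_j\in S$, we also get
$y_jy_i\in Sy_i$. By symmetry, $y_jy_i\in Sy_j$. But $y_i$ and $y_j$ are linearly
independent over $S$, so $y_iy_j=0$.
\end{proof}

\section{The fixed point set}
\label{sec:fixed}

We keep the assumptions of Section \ref{sec:spheres} and the classes of Lemma
\ref{main lemma}. Every element of $H_T^*(M)$ has a unique expression
\begin{equation} \label{expansion}
 \alpha=f(x)+\sum_jg_j(y_j),
\end{equation}
where $f,g_j\in S[X]$, $\deg f\leq n$, $\deg g_j\leq n-1$, and $g_j(0)=0$. By
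\eqref{relations},
\begin{equation} \label{times y}
 \alpha\,y_j=\big(f(\lambda_j)+g_j(y_j)\big)\,y_j .
\end{equation}

\subsection*{Blowing down in cohomology}

We show first that $x$ behaves like the hyperplane class for a linear action on
$\CP^n$. For actions on cohomology projective spaces, the polynomial $P$ below
is classical; see \cite[Chapter VII]{bredon}.

\begin{Lemma} \label{polynomials}
The minimal polynomial $P$ of $x$ has degree $n+1$, and each $\lambda_i$ is a
root of $P$. Let $P_i(X)=P(X)/(X-\lambda_i)$. There is a monic polynomial
$R_i\in S[X]$ of degree $n$, with $R_i(0)=0$, such that
\begin{equation} \label{top relation}
 R_i(y_i)+P_i(x)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that the class \eqref{expansion} satisfies $\int_M\alpha y_j^m=0$ for
$1\leq m\leq n-1$. Then $g_j=0$. Indeed, if $g_j$ had degree $s\geq1$ then, by
\eqref{times y}, $\int_M\alpha y_j^{n-s}$ would be minus its leading coefficient.

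For $\alpha=x^{n+1}$ the hypothesis holds for every $j$, because
$x^{n+1}y_j^m=\lambda_j^{n+1}y_j^m$. So $x^{n+1}=f(x)$ with $\deg f\leq n$.
Since $1,x,\ldots,x^n$ are independent over $S$, the minimal polynomial has
degree $n+1$. Also $P(\lambda_i)y_i=P(x)y_i=0$, so $P(\lambda_i)=0$.

For $\alpha=y_i^n$ the hypothesis holds for every $j\neq i$. So
$y_i^n=f(x)+g_i(y_i)$. Integrating, we see that the coefficient of $X^n$ in $f$
is $-1$. Set $R_i=X^n-g_i$; then $R_i(y_i)=f(x)$. Multiplying by $x-\lambda_i$
gives $(x-\lambda_i)f(x)=0$. Hence $-(X-\lambda_i)f(X)=P(X)$, that is, $f=-P_i$.
\end{proof}

Let $\Lambda$ be the set of values of $x$ at the fixed components. It lies in the
weight lattice. By Lemmas \ref{minimal polynomial} and \ref{polynomials},
$$ P(X)=\prod_{\lambda\in\Lambda}(X-\lambda)^{d_\lambda+1},\qquad
   \sum_{\lambda\in\Lambda}(d_\lambda+1)=n+1 . $$
For $\lambda\in\Lambda$, let $I_\lambda=\{i\mid\lambda_i=\lambda\}$ and
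$k_\lambda=|I_\lambda|$. Then $\sum_\lambda k_\lambda=k$. If the action came from
$\CP^n$, then $k_\lambda$ would be the number of balls centred on a fixed
$\CP^{d_\lambda}$. We will bound $k_\lambda$ as if this were so.

\begin{Lemma} \label{simple roots}
The set $\Lambda$ has at least $r+1$ elements. If $d_\lambda=0$ then
$k_\lambda\leq1$.
\end{Lemma}

\begin{proof}
If $|\Lambda|\leq r$, there is a circle in $T$ on which all the elements of
$\Lambda$ have the same restriction $\lambda$. For this circle the minimal
polynomial of $x$ is $(X-\lambda)^{n+1}$. By Lemma \ref{minimal polynomial}, the
circle has a fixed component on which $\bx^n\neq0$. This component is all of
$M$, which contradicts effectiveness.

If $\lambda_i=\lambda_j=\lambda$ with $i\neq j$, multiply \eqref{top relation} by
$y_j$. We get $P_i(\lambda)y_j=0$. So $\lambda$ is a multiple root of $P$.
\end{proof}

\subsection*{Fixed components of positive dimension}

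In this subsection we fix $\lambda\in\Lambda$ with $d:=d_\lambda\geq1$, and we
write $P(X)=(X-\lambda)^{d+1}\tP(X)$. By Lemma \ref{minimal polynomial}, there
is a fixed component $F$ with $x(F)=\lambda$ such that $u:=\bx|_F$ satisfies
$u^d\neq0$ and $u^{d+1}=0$. Let $v_i=\by_i|_F$, and let $W$ be the product of
the weights $w_a$ of $\nu_F$.

\begin{Lemma} \label{component}
\begin{enumerate}
\item
$y_i(F)=0$ for all $i$, and $v_i=0$ for $i\notin I_\lambda$. The classes $u$ and
$v_i$ generate $H^*(F)$, and $\dim F=2d$.
\item
For $i\in I_\lambda$, the minimal polynomial of $y_i$ is $XR_i(X)$, and
$R_i(X)=X^d\tR_i(X)$ with $\tR_i(0)\neq0$.
\item
The classes $(x-\lambda)\tP(x)$ and $y_i\tR_i(y_i)$, for $i\in I_\lambda$, vanish
on every fixed component other than $F$.
\item
$\int_Fu^d=W/\tP(\lambda)$, and $\int_Fv_i^d=-W/\tR_i(0)$ for $i\in I_\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
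(1) On $F$, the first relation in \eqref{relations} reads
$$ (u+\lambda-\lambda_i)\,(v_i+y_i(F))=0 . $$
If $\lambda_i\neq\lambda$, the first factor is not a zero divisor, so
$y_i|_F=0$. If $\lambda_i=\lambda$, we get $y_i(F)u=0$, so $y_i(F)=0$. The
algebra $H_T^*(M)$ is generated over $S$ by $x$ and the $y_i$, and
\eqref{restriction} is onto over the field of fractions. Hence $u$ and the $v_i$
generate $H^*(F)$. By Lemma \ref{duality}, $\dim F=2d$.

(2) Since $d\geq1$, we have $P_i(\lambda)=0$. Multiplying \eqref{top relation} by
$y_i$ gives $y_iR_i(y_i)=0$. The classes $1,y_i,\ldots,y_i^n$ are independent
over $S$, because their images in $H^*(M)$ are independent. So $XR_i(X)$ is the
minimal polynomial. Restricting \eqref{top relation} to $F$ gives
\begin{equation} \label{on F}
 R_i(v_i)=-\tP(\lambda)\,u^d\neq0 .
\end{equation}
Compare the components in $H^{2s}(F)\otimes S$ for each $s$. For $s=d$ we find
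that $v_i^d\neq0$ and that the coefficient of $X^d$ in $R_i$ is non-zero. For
$s<d$ we then find that the coefficient of $X^s$ is zero.

(3) Let $F'\neq F$ be a fixed component. If $x(F')\neq\lambda$, then
$\tP(x)|_{F'}=0$ by Lemma \ref{minimal polynomial}, and $y_i|_{F'}=0$ for
$i\in I_\lambda$ by \eqref{relations}.

Now suppose that $x(F')=\lambda$. Since \eqref{restriction} is onto over the
field of fractions, the generators of $H_T^*(M)$ cannot all have the same values
at $F'$ as at $F$. So $y_j(F')\neq0$ for some $j$. By \eqref{relations},
$x|_{F'}=\lambda_j$, whence $(x-\lambda)|_{F'}=0$; also $y_i|_{F'}=0$ for
$i\neq j$. Finally, $y_j^{d+1}\tR_j(y_j)=0$ and $y_j|_{F'}$ is not a zero
divisor, so $\tR_j(y_j)|_{F'}=0$.

(4) The class $(x-\lambda)^d\tP(x)$ is a lift of $\bx^n$, so its integral is one.
By (3) and \eqref{ABBV}, $1=\tP(\lambda)\int_Fu^d/W$. The second formula follows
from the first and \eqref{on F}.
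\end{proof}

By Lemma \ref{minimal polynomial}, $\tR_i$ is a product of $n-d$ linear factors
$X-\rho$. Its roots $\rho$ are the non-zero values of $y_i$. They lie in the
weight lattice, because $y_i(F)=0$ and $y_i$ differs from an integral class by an
element of $S$. Call $\xi\in\t$ \emph{generic} if it is not annihilated by any
weight at a fixed component, by any of these roots, or by the difference of two
distinct elements of $\Lambda$.

\begin{Lemma} \label{sign}
Let $i\in I_\lambda$ and let $\xi$ be generic. Counted with multiplicities, the
number of roots $\rho$ of $\tR_i$ with $\rho(\xi)<0$ equals the number of weights
of $\nu_F$ with $w_a(\xi)>0$. Consequently, $\int_Fv_i^d\leq-1$.
\end{Lemma}

\begin{proof}
Let $m$ be the number of weights of $\nu_F$ with $w_a(\xi)>0$, and let $\tau$ be
a class of degree $m$ as in \eqref{thom}. By \eqref{times y},
$\tau y_i=g(y_i)y_i$ for a polynomial $g\in S[X]$ of degree at most $m$ with
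$g(0)=\tau(F)\neq0$.

Let $\rho$ be a root of $\tR_i$ of multiplicity $s$. By Lemma
\ref{minimal polynomial}, there is a fixed component $F'$ with $y_i(F')=\rho$ and
$(\by_i|_{F'})^{s-1}\neq0$. By \eqref{relations}, $x(F')=\lambda$ and $y_j(F')=0$
for $j\neq i$. By \eqref{classes}, the values of $\Phi$ at the fixed components
agree with those of $x+\eps\sum_jy_j$ up to a common constant. Hence
$$ \Phi(F')=\Phi(F)+\eps\rho . $$
If $\rho(\xi)<0$, then $\tau|_{F'}=0$ by \eqref{thom}. By Lemma
\ref{minimal polynomial}, $(X-\rho)^s$ then divides $Xg(X)$, and so it divides
$g$. Thus at most $m$ of the roots are negative on $\xi$.

The same argument for $-\xi$ shows that at most $n-d-m$ of the roots are
positive on $\xi$. There are $n-d$ roots in all, so both bounds are attained.

It follows that $W$ and $\tR_i(0)=\prod(-\rho)$ have the same sign at $\xi$. By
part (4) of Lemma \ref{component}, the integer $\int_Fv_i^d$ is negative.
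\end{proof}

\begin{Lemma} \label{degree one}
$\big|\int_Fu^d\big|\leq1$.
\end{Lemma}

\begin{proof}
Restrict the action to a circle in $T$ that is generated by a generic primitive
lattice vector $\xi$. This circle has the same fixed components as $T$. We
evaluate the weights $w_a$ and the elements of $\Lambda$ on $\xi$, and thus treat
them as integers.

Let $q$ be a prime power, and let $Z$ be the component of $M^{\Z_q}$ that
contains $F$. It is a compact Hamiltonian $S^1$-manifold of dimension $2m$, where
$$ m=d+\#\{a\mid q\text{ divides }w_a\} . $$
We have $\bx|_Z\neq0$, because $u\neq0$. By Lemmas \ref{smith} and
\ref{duality}, $(\bx|_Z)^m\neq0$.

The class $x$ is the Chern class of an equivariant line bundle, and $\Z_q$ acts
on the fibres over $Z$ by a single character. So $x(F')\equiv\lambda\pmod q$ for
every fixed component $F'\subset Z$. Let
$$ P_{(q)}(X)=\prod_{\mu\in\Lambda,\ \mu\equiv\lambda\ (\mathrm{mod}\ q)}
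   (X-\mu)^{d_\mu+1} . $$
By Lemma \ref{minimal polynomial}, $P_{(q)}(x)$ vanishes on each such $F'$, and
hence on $Z$. Passing to ordinary cohomology, we get $m<\deg P_{(q)}$. That is,
$$ \#\{a\mid q\text{ divides }w_a\}\ \leq
   \sum_{\mu\neq\lambda,\ q\,\mid\,\lambda-\mu}(d_\mu+1) . $$
Sum over $q=p,p^2,p^3,\ldots$ for a prime $p$. The left side becomes the exponent
of $p$ in $W=\prod w_a$, and the right side becomes the exponent of $p$ in
$\tP(\lambda)=\prod_{\mu\neq\lambda}(\lambda-\mu)^{d_\mu+1}$. So $W$ divides
$\tP(\lambda)$, and the lemma follows from part (4) of Lemma \ref{component}.
\end{proof}

\begin{Lemma} \label{volume}
$\int_Fu^d=1$ and $k_\lambda\,\eps^d<1$.
\end{Lemma}

\begin{proof}
The submanifold $F$ is symplectic. By \eqref{classes} and Lemma \ref{sign},
$$ 0<\frac1{(2\pi)^d}\int_F\omega_\eps^d
   =\int_Fu^d+\eps^d\sum_{i\in I_\lambda}\int_Fv_i^d
   \leq\int_Fu^d-k_\lambda\eps^d . $$
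So the integer $\int_Fu^d$ is positive. By Lemma \ref{degree one}, it is one.
\end{proof}

\subsection*{Four dimensional fixed components}

Volume is not the only constraint on packings of $\CP^2$, so one case needs a
finer argument. We use the following consequence of the wall crossing formula
\cite{LL} and of Taubes's constraints on Seiberg--Witten invariants
\cite{taubes}; see also \cite[Section 13.3]{MS}.

\begin{quote}
Let $(F,\omega)$ be a compact connected symplectic four-manifold with $b_1=0$ and
$b_2^+=1$, and let $K=-c_1(TF)$. If $E\in H^2(F;\Z)$ satisfies
$E\cdot E-K\cdot E\geq0$, then at least one of the classes $E$ and $K-E$ is zero
or has positive product with $[\omega]$.
\end{quote}

\begin{Lemma} \label{four}
Suppose that $r=n-2$, that $d_\lambda=2$, and that $\third<\eps<\half$. Then
$k_\lambda\leq N_2(\eps)$.
\end{Lemma}

\begin{proof}
We keep the notation of the previous subsection and put $\kappa=k_\lambda$. By
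Lemma \ref{simple roots}, $\Lambda$ consists of $\lambda$ and $r$ simple roots
$\mu_1,\ldots,\mu_r$ of $P$. The bundle $\nu_F$ has rank $r$. Because the action
is effective, its weights $w_1,\ldots,w_r$ form a basis of the weight lattice,
and $\nu_F$ splits into line bundles $\nu_1,\ldots,\nu_r$ with these weights.

By Lemmas \ref{component} and \ref{volume}, for $i\in I_\lambda$,
$$ w_1\cdots w_r=\prod_a(\lambda-\mu_a)
   =\Big(-\int_Fv_i^2\Big)\prod_\rho(-\rho), $$
where $\rho$ runs over the roots of $\tR_i$. All the linear factors lie in the
weight lattice, and $-\int_Fv_i^2$ is a positive integer. By unique
factorization, $\int_Fv_i^2=-1$; after renumbering, $\lambda-\mu_a=\sigma_aw_a$
with $\sigma_a=\pm1$; and the roots of $\tR_i$ are $\pm w_1,\ldots,\pm w_r$.
Apply Lemma \ref{sign} with a vector $\xi$ on which all the $w_a$ are positive.
It shows that $\tR_i(X)=\prod_a(X+w_a)$.

By part (1) of Lemma \ref{component}, $b_1(F)=0$, and $u$ and the $v_i$ for
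$i\in I_\lambda$ form an orthogonal basis of $H^2(F)$, with squares $1$ and $-1$
respectively. In particular, $b_2^+(F)=1$.

Next we find $c_1(TF)$. The classes in part (3) of Lemma \ref{component} have
degree $n-1$, so their integrals over $M$ vanish. By \eqref{ABBV},
\begin{align*}
 0&=\int_Fu\prod_a\frac{\sigma_aw_a+u}{w_a+c_1(\nu_a)}
   =\pm\sum_a\frac{\sigma_a-u\cdot c_1(\nu_a)}{w_a},\\
 0&=\int_Fv_i\prod_a\frac{w_a+v_i}{w_a+c_1(\nu_a)}
   =\sum_a\frac{-1-v_i\cdot c_1(\nu_a)}{w_a}.
\end{align*}
The functions $1/w_a$ are linearly independent over $\Q$. Hence
$c_1(\nu_a)=\sigma_au+\sum_iv_i$. By \eqref{classes},
$$ c_1(TF)=c\,u+\sum_{i\in I_\lambda}v_i,\qquad
   \text{where } c=n+1-\sum_a\sigma_a\geq3 . $$
The Euler characteristic of $F$ is $3+\kappa$ and its signature is $1-\kappa$. So
$c^2-\kappa=c_1(TF)^2=2(3+\kappa)+3(1-\kappa)$, which gives $c=3$.

By Lemma \ref{volume}, $\kappa\eps^2<1$, so $\kappa\leq8$. If $\kappa\leq4$ we
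are done, because $N_2(\eps)\geq4$. Otherwise, number the elements of $I_\lambda$
from $1$ to $\kappa$, and define $E$ by the following table. The last two columns
give the products with $\frac1{2\pi}[\omega_\eps]$.
$$ \begin{array}{c|l|c|c}
 \kappa & \quad E & E & K-E\\ \hline
 5 & 2u+v_1+\cdots+v_5 & 2-5\eps & 10\eps-5\\
 6 & 2u+v_1+\cdots+v_5 & 2-5\eps & 11\eps-5\\
 7 & 3u+2v_1+v_2+\cdots+v_7 & 3-8\eps & 15\eps-6\\
 8 & 6u+3v_1+2v_2+\cdots+2v_8 & 6-17\eps & 25\eps-9
 \end{array} $$
In each row $E\cdot E=K\cdot E=-1$, and the last entry is negative because
$\eps<1/\sqrt\kappa$. By the result quoted above, $E$ has positive product with
$[\omega_\eps]$. This says that $\eps<\eps_\kappa$, in the notation of Section
\ref{sec:blowup}. So $\kappa\leq N_2(\eps)$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove if $k\leq1$. So we assume that $k\geq2$, and Section
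\ref{sec:fixed} applies. Write $V_m$ for $V_m(\eps)$. By Lemmas
\ref{simple roots} and \ref{volume},
$$ k_\lambda\leq V_{d_\lambda}\qquad\text{for all }\lambda\in\Lambda . $$
Let $s=|\Lambda|-1$. Then $s\geq r$ by Lemma \ref{simple roots}, and
$\sum_\lambda d_\lambda=n-s$.

The definition of $V_m$ gives $V_mV_{m'}\leq V_{m+m'}$. Since $\eps<\half$, we
have $V_1\geq2$, and so $V_{m+1}\geq V_m+1$. Using also that $a+b\leq1+ab$ for
positive integers $a$ and $b$, we get
$$ k=\sum_\lambda k_\lambda\ \leq\ \sum_\lambda V_{d_\lambda}
   \ \leq\ s+\prod_\lambda V_{d_\lambda}
   \ \leq\ s+V_{n-s}\ \leq\ r+V_{n-r} . $$
This proves parts (1) and (2).

Now let $r=n-2$. If $\eps\leq\third$, then $V_2=N_2(\eps)$ by part (1) of Lemma
\ref{packing}, and part (3) follows. Let $\third<\eps<\half$. Then $V_1=2$ and
$N_2(\eps)\geq4$. We have $\sum_\lambda d_\lambda\leq2$. If every $d_\lambda$ is
at most one, then $k_\lambda\leq d_\lambda+1$ for all $\lambda$, so
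$k\leq n+1=r+3$. Otherwise, one root $\lambda$ has $d_\lambda=2$ and the
remaining $r$ roots are simple. Lemmas \ref{simple roots} and \ref{four} then give
$k\leq r+N_2(\eps)$.

Finally, a non-trivial circle action becomes effective after we divide by its
kernel, so the last assertion is the case $r=1$ of part (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The inequality is sufficient by Lemma \ref{construction}. For $n-r=2$, it is
necessary by part (3) of Theorem \ref{thm:main}. For $n-r\neq2$, parts (1) and
(2) give $k\leq r+V_{n-r}(\eps)$, and $V_{n-r}(\eps)=N_{n-r}(\eps)$ by Lemma
\ref{packing}.
\end{proof}

\begin{Remark}
Let $n\geq3$ and $j\geq3$ be integers, and let $j^{n-1}<k<j^n$. By part (1) of
Lemma \ref{packing}, $k$-fold blow-ups of $\CP^n$ of size $1/j$ exist. By Theorem
\ref{thm:main}, none of them has a non-trivial symplectic circle action. By Lemma
\ref{construction}, the same smooth manifold has blow-up forms of smaller size
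that do have one. For instance, ten blow-ups of $\CP^3$ of size $\third$ destroy
all circle actions, while ten blow-ups of any smaller size, or nine of size
$\third$, can be arranged to keep one.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AB}
M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology},
Topology \textbf{23} (1984), 1--28.

\bibitem{BV}
N. Berline and M. Vergne, \emph{Classes caract\'eristiques \'equivariantes.
Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris
\textbf{295} (1982), 539--541.

\bibitem{biran}
P. Biran, \emph{Symplectic packing in dimension 4}, Geom. Funct. Anal.
\textbf{7} (1997), 420--437.

\bibitem{bredon}
G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic
Press, 1972.

\bibitem{BH}
O. Buse and R. Hind, \emph{Ellipsoid embeddings and symplectic packing
stability}, Compos. Math. \textbf{149} (2013), 889--902; arXiv:1112.1149.

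\bibitem{gathmann}
A. Gathmann, \emph{Gromov--Witten invariants of blow-ups}, J. Algebraic Geom.
\textbf{10} (2001), 399--432.

\bibitem{givental}
A. Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res.
Notices (1996), no.~13, 613--663.

\bibitem{gromov}
M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent.
Math. \textbf{82} (1985), 307--347.

\bibitem{HY}
A. Hattori and T. Yoshida, \emph{Lifting compact group actions in fiber
bundles}, Japan. J. Math. \textbf{2} (1976), 13--25.

\bibitem{hirschi}
A. Hirschi, \emph{Properties of Gromov--Witten invariants defined via global
Kuranishi charts}, Ann. H. Lebesgue \textbf{8} (2025), 811--871;
arXiv:2312.03625.

\bibitem{HS}
A. Hirschi and M. Swaminathan, \emph{Global Kuranishi charts and a product
formula in symplectic Gromov--Witten theory}, arXiv:2212.11797.

\bibitem{HK}
T. S. Holm and L. Kessler, \emph{Circle actions on symplectic four-manifolds},
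Comm. Anal. Geom. \textbf{27} (2019); arXiv:1507.05972.

\bibitem{KK}
Y. Karshon and L. Kessler, \emph{Circle and torus actions on equal symplectic
blow-ups of $\CP^2$}, Math. Res. Lett. \textbf{14} (2007), 807--823;
arXiv:math/0501011.

\bibitem{KKP1}
Y. Karshon, L. Kessler, and M. Pinsonnault, \emph{A compact symplectic
four-manifold admits only finitely many inequivalent toric actions},
J. Symplectic Geom. \textbf{5} (2007), 139--166.

\bibitem{KKP2}
Y. Karshon, L. Kessler, and M. Pinsonnault, \emph{Counting toric actions on
symplectic four-manifolds}, arXiv:1409.6061.

\bibitem{kessler}
L. Kessler, \emph{Torus actions on small blowups of $\CP^2$}, Pacific J. Math.
\textbf{244} (2010), no.~1; arXiv:0809.1620.

\bibitem{kirwan}
F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic
geometry}, Princeton University Press, 1984.

\bibitem{KM}
M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology,
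and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem{LL}
T.-J. Li and A. Liu, \emph{General wall crossing formula}, Math. Res. Lett.
\textbf{2} (1995), 797--810.

\bibitem{mcduff}
D. McDuff, \emph{From symplectic deformation to isotopy}, in: Topics in
symplectic 4-manifolds (Irvine, CA, 1996), International Press, 1998, 85--99.

\bibitem{MP}
D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry},
Invent. Math. \textbf{115} (1994), 405--429.

\bibitem{MS}
D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, third
edition, Oxford University Press, 2017.

\bibitem{openai}
OpenAI, \emph{Symplectic ball packings in higher dimensions}, preprint,
September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{opshtein}
E. Opshtein, \emph{Maximal symplectic packings in $\mathbb P^2$}, Compos. Math.
\textbf{143} (2007), 1558--1575.

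\bibitem{pinsonnault}
M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of
4-dimensional symplectic manifolds}, J. Mod. Dyn. \textbf{2} (2008), 431--455.

\bibitem{taubes}
C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten
invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.

\end{thebibliography}

\end{document}
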